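\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HR}{\mathsf{HR}}
\newcommand{\VR}{\mathsf{VR}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\StS}{\mathcal{S}t\mathcal{S}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\mdf}{\mathsf{mdf}}
\newcommand{\fus}{\mathsf{fus}}
\newcommand{\edg}{\mathsf{edge}}
\newcommand{\Knn}{\overrightarrow{K}_{n,n}}
\newcommand{\glue}{\mathbin{\Box}}

\title{The robustness of graph recognizability\\ has a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courcelle and Weil proved that Hyperedge Replacement ($\HR$) and Vertex
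Replacement ($\VR$) operations define the same recognizable sets among
the sets of graphs that exclude a complete bipartite subgraph. We give a
short, self-contained proof. Every $\VR$-context acts by substituting its
argument into a fixed graph, which we call a template. A template either
creates a large complete bipartite subgraph, or is attached to its
argument through boundedly many vertices. This takes the place of the
first-order theories and of the operation-by-operation case analysis in
the original proof. Templates also yield a short proof of the other
central theorem of Courcelle and Weil: $\VR$-recognizability is unchanged
when one adds all quantifier-free definable operations on relational
structures.
\end{abstract}

\section{Introduction}

A set of words is regular exactly when some congruence of finite index
saturates it. Mezei and Wright \cite{MW} made this the definition of a
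recognizable subset of an arbitrary algebra, and Courcelle \cite{Cou90}
applied it to graphs. Two algebras of graphs are in common use
\cite{CE}. In the $\HR$-algebra, which goes with tree-width, graphs are
glued along finitely many named vertices. In the $\VR$-algebra, which
goes with clique-width, whole classes of labelled vertices are joined by
edges. The two resulting notions of recognizability were compared by
Courcelle and Weil \cite{CW}. We give new proofs, in full generality, of
the following two results of theirs.

\medskip

1) A set of graphs without the directed complete bipartite subgraph
$\Knn$, for some $n$, is $\HR$-recognizable if and only if it is
$\VR$-recognizable (Theorem~\ref{thm main} below; Theorem~6.1 and
Corollary~5.2 in \cite{CW}).

\smallskip

2) A set of graphs with ports is $\VR$-recognizable if and only if it is
recognizable in the algebra of all relational structures, equipped with
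disjoint union and the quantifier-free definable operations
(Theorem~\ref{thm qfd} below; Theorem~4.5 in \cite{CW}).

\medskip

The difficult part of (1) is the passage from $\HR$ to $\VR$. For sets of
finite graphs of bounded width, recognizability can be studied through
monadic second-order logic, see Boja\'nczyk and Pilipczuk \cite{BP} for
tree-width and Siebertz \cite{Sie} for clique-width. But (1) assumes no
bound on width, and it covers uncountably many recognizable sets
\cite[Section~6.2]{CW}. The only earlier proof that we know of is the
original one. It first replaces both signatures by variants. It then
defines an equivalence in terms of certain supergraphs, called
expansions, and of first-order theories of bounded quantifier depth.
Finally it verifies that each operation preserves this equivalence, with
five cases for renaming and four for the binary operation.

We avoid this verification by working with the syntactic congruence,
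which is a congruence by construction. What has to be bounded is then its
index. We describe an entire $\VR$-context by one graph, its
\emph{template}, and we use the absence of $\Knn$ only once, on the
output of the context. The passage from $\HR$ to $\VR$ consists of
Lemma~\ref{lem syntactic}, Lemma~\ref{lem template} and
Section~\ref{sec proof}, and it uses no logic. For (2), templates and one
induction on contexts (Lemma~\ref{lem local}) replace the transfer lemmas
and the manipulations of formulas in \cite[Sections~2.4 and~4.2]{CW}. The
other half of (1) follows from (2). No outside result is used in the
proofs.

Several ingredients come from earlier work. The distinction between small
and large classes of vertices is taken from \cite{CW}, and Gurski and
Wanke \cite{GW} used the same kind of counting to bound the tree-width of
graphs of bounded clique-width without $K_{n,n}$. The graphs $D_0[G]$ of
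Section~\ref{sec proof} are close relatives of the expansions of
\cite{CW}. Colouring elements by their quantifier-free types also comes
from \cite{CW}, and Lemma~\ref{lem local} is a quantifier-free instance
of the composition method of Feferman and Vaught \cite{FV}. Testing
graphs against contexts is the Myhill--Nerode method, see
\cite{AF,CE,FM}. Viewing a context as a graph into which one substitutes
is natural for vertex replacement grammars, and underlies Boja\'nczyk's
presentation of graph algebras by monads \cite{Boj}. Our contribution is
the way these ideas are combined into a short proof.

\section{Recognizability}

Let $M$ be a many-sorted algebra and let $L$ be a set of elements of one
sort $s$. A \emph{congruence} is an equivalence relation that relates
only elements of the same sort and is compatible with the operations. It
is \emph{locally finite} if it has finitely many classes in each sort.
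The set $L$ is \emph{recognizable} if some locally finite congruence
\emph{saturates} it, that is, if $L$ is a union of its classes. Nullary
operations have no effect on this notion, and we omit them from all
signatures.

Congruences restrict to subalgebras. Hence a recognizable set remains
recognizable in every subalgebra that contains it, even if some sorts and
operations are discarded.

A \emph{context} is a composition of zero or more maps of the form
\[x\mapsto f(a_1,\dots,a_{i-1},x,a_{i+1},\dots,a_r),\]
where $f$ is an operation and the $a_j$ are fixed elements of $M$. For
$x,y$ of the same sort, we write $x\sim_L y$ if
$\gamma(x)\in L\Leftrightarrow\gamma(y)\in L$ for every context $\gamma$
from that sort to $s$. The next lemma is classical.

\begin{lemma}\label{lem syntactic}
The set $L$ is recognizable if and only if $\sim_L$ has finitely many
classes in each sort.
\end{lemma}

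\begin{proof}
Changing the arguments of an operation one at a time shows that $\sim_L$
is a congruence. The identity context shows that it saturates $L$. Any
congruence that saturates $L$ is preserved by contexts, and therefore
refines $\sim_L$.
\end{proof}

\section{The algebra of relational structures}\label{sec structures}

As in \cite{CW}, structures are finite or countable, may be empty, and
are taken up to isomorphism. All arguments apply unchanged if only finite
structures are allowed. Graphs are directed, may have loops, and have no
multiple edges.

\subsection{The signature $\calS$}

Let $R$ be a finite set of relation symbols of positive arities and $C$ a
finite set of constants, both drawn from fixed countable supplies. The
$(R,C)$-structures form the sort $\StS(R,C)$. The value of $c\in C$ in a
structure is its \emph{$c$-source}; different constants may have the same
value. The signature $\calS$ has two kinds of operations.

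\begin{itemize}
\item The disjoint union $\oplus$, from $\StS(R,C)\times\StS(R',C')$ to
$\StS(R\cup R',C\cup C')$, where $C\cap C'=\emptyset$.

\item The \emph{quantifier-free definable} (qfd) operations
$g\colon\StS(R,C)\to\StS(R',C')$. Such an operation is specified by
quantifier-free formulas evaluated in the argument $X$. A formula
$\delta(x)$ selects the domain of $g(X)$, and a formula $\varphi_r$
defines each relation $r\in R'$ on this domain. Closed formulas
$\kappa_{c,d}$ ($c\in C$, $d\in C'$) say that the $c$-source of $X$
becomes the $d$-source of $g(X)$. The formulas are required to define a
structure for every $X$.
\end{itemize}

\subsection{Contexts and atomic types}

The \emph{atomic type} of a tuple $(u_1,\dots,u_\ell)$ in a structure,
where $\ell\ge0$, is the set of atomic formulas in $x_1,\dots,x_\ell$
that it satisfies. These formulas may use equality and constants. For
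given $R$, $C$ and $\ell$ there are finitely many atomic types. The
atomic type of a tuple determines those of its subtuples, and decides
every quantifier-free formula about it.

Let $\gamma$ be an $\calS$-context defined on $\StS(R,C)$, and let $W$ be
the disjoint union of the domains of the fixed structures that $\gamma$
adds by means of $\oplus$. The domain of $\gamma(X)$ is then a subset of
$X\sqcup W$. The \emph{description} of a tuple $\bar u$ of elements of
$X\sqcup W$ consists of its length, its entries in $W$ together with
their positions, and the atomic type in $X$ of the (possibly empty) tuple
of its other entries.

\begin{lemma}\label{lem local}
For a fixed context $\gamma$, the description of $\bar u$ determines,
independently of $X$, whether all entries of $\bar u$ lie in $\gamma(X)$
and, if they do, the atomic type of $\bar u$ in $\gamma(X)$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$, the case of the identity being trivial.
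Suppose that the lemma holds for $\gamma_0$, and put $Y=\gamma_0(X)$.

Let $\gamma(X)=g(Y)$ with $g$ qfd. The entries of $\bar u$ lie in $g(Y)$
if and only if they lie in $Y$ and satisfy $\delta$. The atomic type of
$\bar u$ in $Y$ decides $\delta$ at each entry. It also decides the
$\kappa_{c,d}$, so it identifies each source of $g(Y)$ with a source of
$Y$. Every atomic formula about $\bar u$ in $g(Y)$ thus becomes a
quantifier-free formula about $\bar u$ in $Y$, which this type decides.

Let $\gamma(X)=Y\oplus K$, and let $\bar v$ be $\bar u$ with its entries
in $K$ deleted. The description of $\bar u$ determines that of $\bar v$,
and the entries of $\bar u$ lie in $Y\oplus K$ if and only if those of
$\bar v$ lie in $Y$. An atomic formula with all its arguments in $Y$ is
decided by the atomic type of $\bar v$ in $Y$. One with all its arguments
in $K$ is decided by the entries of $\bar u$ in $K$, which the
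description lists. One with arguments on both sides is false.
\end{proof}

\section{The algebra of graphs with ports}

\subsection{The signature $\VR$}

For a finite set $P$ of unary relation symbols, called \emph{port
labels}, let $\GP(P)=\StS(\{\edg\}\cup P,\emptyset)$. A vertex satisfying
$p$ is a \emph{$p$-port}; a vertex may carry any number of labels.
Ordinary graphs are the elements of $\GP(\emptyset)$. The signature $\VR$
on the sorts $\GP(P)$ consists of $\oplus$ and of the following qfd
operations.

\begin{itemize}
\item For distinct $p,q\in P$, the operation
$\add_{p,q}\colon\GP(P)\to\GP(P)$ adds all edges from $p$-ports to
$q$-ports.

\item For $Z\subseteq P\times Q$, the operation
$\mdf_Z\colon\GP(P)\to\GP(Q)$ changes only the labels: a vertex becomes a
$q$-port exactly when it was a $p$-port for some $(p,q)\in Z$.
\end{itemize}
The signature $\VR^+$ consists of $\oplus$ and all qfd operations between
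these sorts.

\subsection{Templates}

Let $T$ be a finite set of \emph{colours}. A \emph{$T$-coloured graph} is
a graph $G$ together with a map $\tau\colon V(G)\to T$. A
\emph{$T$-template} is a graph with ports $D$ whose vertex set has the
form $T\sqcup W$. Extend $\tau$ to $V(G)\sqcup W$ by the identity on $W$.
We define the graph with ports $D[G]$, on the vertex set $V(G)\sqcup W$,
by two rules:

\begin{itemize}
\item $(x,y)$ is an edge if and only if it is an edge of $G$ or
$(\tau(x),\tau(y))$ is an edge of $D$;
\item $x$ is a $p$-port if and only if $\tau(x)$ is a $p$-port of $D$.
\end{itemize}
In other words, each vertex $t\in T$ of $D$ is replaced by the vertices
of colour $t$, and the edges of $G$ are kept.

Given $L\subseteq\GP(P)$ and $T$-coloured graphs $G,G'$, we write
$G\approx_L G'$ if
\[D[G]\in L\iff D[G']\in L\]
for every $T$-template $D$ with port labels in $P$. We say that $L$ has
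\emph{finite template index} if, for each finite $T$, this equivalence
has finitely many classes.

\begin{lemma}\label{lem template}
Every set $L\subseteq\GP(P)$ of finite template index is
$\VR$-recognizable.
\end{lemma}

\begin{proof}
Fix a sort $\GP(Q)$ and let $T=2^Q$. Regard each $G\in\GP(Q)$ as a
$T$-coloured graph, the colour of a vertex being its set of labels. Let
$U$ be the edgeless template with vertex set $T$ in which $t$ is a
$q$-port when $q\in t$. Then $G=U[G]$. The two rules above give, for
every template $D$,
\begin{gather*}
\add_{p,q}(D[G])=(\add_{p,q}D)[G],\qquad \mdf_Z(D[G])=(\mdf_ZD)[G],\\
D[G]\oplus K=(D\oplus K)[G].
\end{gather*}
By induction, $\gamma(G)=\gamma(U)[G]$ for every $\VR$-context $\gamma$.
So $G\approx_L G'$ implies $G\sim_L G'$, and Lemma~\ref{lem syntactic}
applies.
\end{proof}

\subsection{Recognizable sets of graphs with ports}

\begin{theorem}\label{thm qfd}
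For $L\subseteq\GP(P)$, the following are equivalent:
\begin{enumerate}
\item[(1)] $L$ is $\calS$-recognizable;
\item[(2)] $L$ is $\VR^+$-recognizable;
\item[(3)] $L$ is $\VR$-recognizable;
\item[(4)] $L$ has finite template index.
\end{enumerate}
\end{theorem}

\begin{proof}
Restricting congruences gives (1)$\Rightarrow$(2)$\Rightarrow$(3).

\smallskip
\noindent(3)$\Rightarrow$(4). Fix $T$, and take four new port labels
$t^0,t^1,t^+,t^-$ for each $t\in T$. Turn each $T$-coloured graph $G$
into a graph with ports $\widehat G$ by giving the labels $t^0$ and $t^1$
to the vertices of colour $t$. All the $\widehat G$ are taken in the same
sort. It is enough to find, for each template $D$ with port labels in
$P$, a $\VR$-context that maps $\widehat G$ to $D[G]$ for all $G$. Indeed,
$\widehat G\sim_L\widehat{G'}$ then implies $G\approx_L G'$.

Let $H$ be the graph with ports induced by $D$ on $W$, where in addition
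$w$ gets the label $t^+$ if $(t,w)$ is an edge of $D$, and the label
$t^-$ if $(w,t)$ is one. To $\widehat G\oplus H$ apply $\add_{t^0,t^+}$
and $\add_{t^-,t^0}$ for all $t\in T$, and $\add_{s^0,t^1}$ for all edges
$(s,t)\in T\times T$ of $D$. Then apply $\mdf_Z$, where $Z$ consists of
the pairs $(p,p)$ with $p\in P$ and the pairs $(t^0,p)$ such that $t$ is
a $p$-port of $D$. The result is $D[G]$.

\smallskip
\noindent(4)$\Rightarrow$(1). Fix a sort $\StS(R,C)$. Let $T$ and $T_2$
be the finite sets of atomic types of elements and of pairs in structures
of this sort. For a structure $X$ and sets $A\subseteq T$,
$B\subseteq T_2$, define a $T$-coloured graph $X_{A,B}$. Its vertices are
the elements of $X$ with type in $A$, each coloured by its type. Its
edges are the pairs of vertices with type in $B$.

Suppose that the empty tuple has the same atomic type $z$ in $X$ and in
$X'$, and that $X_{A,B}\approx_L X'_{A,B}$ for all $A,B$. By (4), these
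conditions define an equivalence with finitely many classes. By
Lemma~\ref{lem syntactic}, it suffices to show that they imply
$X\sim_L X'$ in the $\calS$-algebra.

Let $\gamma$ be an $\calS$-context from $\StS(R,C)$ to $\GP(P)$, and let
$Y$ range over the structures in which the empty tuple has type $z$. By
Lemma~\ref{lem local}:
\begin{itemize}
\item the elements of $Y$ that are vertices of $\gamma(Y)$ are those with
type in a fixed set $A$, and the edges between them are the pairs with
type in a fixed set $B$;
\item the other vertices of $\gamma(Y)$ induce a fixed graph with ports
$H$;
\item for a vertex $y\in Y$ of $\gamma(Y)$, its port labels and its edges
to and from $H$ depend only on its type in $Y$.
\end{itemize}
Form a template $D$ by adding the vertices $T$ to $H$. Give each $t\in T$
the port labels and the edges to and from $H$ that the third item
prescribes for type $t$ (none, if no such vertex $y$ has type $t$), and
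put no edges inside $T$. Then $\gamma(Y)=D[Y_{A,B}]$ for all these $Y$.
Since $X_{A,B}\approx_L X'_{A,B}$, we get
$\gamma(X)\in L\Leftrightarrow\gamma(X')\in L$.
\end{proof}

\section{The algebra of graphs with sources}

Let $\GS(C)=\StS(\{\edg\},C)$, so that $\GS(\emptyset)$ is again the set
of ordinary graphs. The signature $\HR$ on the sorts $\GS(C)$ consists of
$\oplus$, the operations that rename a source label to an unused one, the
operations that forget a source label (keeping the vertex), and the
operations $\fus_{a,b}$, which identify the $a$-source with the
$b$-source. Parallel edges created by an identification are merged.

\paragraph{Gluing}
For $F,K\in\GS(C)$, let $F\glue K$ be the ordinary graph obtained from
disjoint copies of $F$ and $K$ by identifying their $c$-sources, for each
$c\in C$, and forgetting all source labels. For fixed $K$, the map
$F\mapsto F\glue K$ is an $\HR$-context: add a copy of $K$ with new labels
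$c'$, apply each $\fus_{c,c'}$, and forget the labels. If a graph is the
union of two subgraphs $F$ and $K$ with finitely many common vertices,
and we give these vertices distinct source labels, then it equals
$F\glue K$.

\begin{corollary}\label{cor VR HR}
Every $\VR$-recognizable set of graphs is $\HR$-recognizable.
\end{corollary}

\begin{proof}
Such a set is $\calS$-recognizable by Theorem~\ref{thm qfd}, so we need
only check that the unary $\HR$-operations are qfd. This is clear for
renaming and forgetting. For $\fus_{a,b}$, take $\delta(x)$ to be
$x\ne a\vee a=b$, and define the edges on this domain by
\[
\edg(x,y)\vee\bigl(x=b\wedge\edg(a,y)\bigr)
\vee\bigl(y=b\wedge\edg(x,a)\bigr)
\vee\bigl(x=y=b\wedge\edg(a,a)\bigr).
\]
The new $d$-source is the old $b$-source if the formula $d=a$ holds, and
the old $d$-source otherwise.
\end{proof}

\section{Graphs without large complete bipartite subgraphs}

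The graph $\Knn$ has two disjoint sets of $n$ vertices, and all edges
from the first set to the second. A set of graphs is \emph{without
$\Knn$} if none of its members has a subgraph, induced or not, isomorphic
to $\Knn$.

\begin{theorem}\label{thm main}
Let $n\ge1$ and let $L$ be a set of graphs without $\Knn$. Then $L$ is
$\HR$-recognizable if and only if it is $\VR$-recognizable.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm main}}\label{sec proof}

One implication is Corollary~\ref{cor VR HR}. For the other, let $\equiv$
be a locally finite $\HR$-congruence saturating $L$, and fix a set $T$ of
$k$ colours. By Lemma~\ref{lem template}, it suffices to show that
$\approx_L$ has finitely many classes of $T$-coloured graphs. The
templates involved have no ports, since $L\subseteq\GP(\emptyset)$.

\paragraph{Small and large colours}
The \emph{profile} of a $T$-coloured graph is the map
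$t\mapsto\min(n,|\tau^{-1}(t)|)$. There are finitely many profiles, so we
may fix one and consider only graphs $G$ with that profile. A colour is
\emph{large} if at least $n$ vertices have it, and \emph{small}
otherwise. Passing to isomorphic copies, we may assume that the vertices
of small colours form the same finite set $S$ in all these graphs, and
that $\tau$ is the same on $S$.

\paragraph{Cutting a template}
Let $D$ be a template with vertex set $T\sqcup W$. Let $N$ be the set of
vertices of $W$ that are adjacent in $D$, in either direction, to a large
colour.

\medskip\noindent\textbf{Case 1.} $|N|>2k(n-1)$.

Some large colour $t$ then has $n$ out-neighbours in $W$ or $n$
in-neighbours in $W$. Together with $n$ vertices of colour $t$, they give
a copy of $\Knn$ in $D[G]$. Hence $D[G]\notin L$ for every $G$.

\medskip\noindent\textbf{Case 2.} $|N|\le2k(n-1)$.

Rename the vertices of $W$ so that $N=\{1,\dots,m\}$. Let $D_0$ be the
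template induced by $D$ on $T\sqcup N$. Then $D_0[G]$ is the subgraph of
$D[G]$ induced on $V(G)\sqcup N$. Let $K$ be the graph on $S\sqcup W$
whose edges are the pairs $(x,y)$ such that $(\tau(x),\tau(y))$ is an
edge of $D$. It is a subgraph of $D[G]$, and it does not depend on $G$.

An edge of $D[G]$ that is not in $D_0[G]$ has an end in $W\setminus N$.
So it is not an edge of $G$ and, by the definition of $N$, its other end
does not have a large colour. It is therefore an edge of $K$. Thus $D[G]$
is the union of $D_0[G]$ and $K$, whose common vertices are those of
$S\sqcup N$. Taking these vertices as sources, with distinct labels fixed
once and for all, we obtain
\begin{equation}\label{eq cut}
D[G]=D_0[G]\glue K.
\end{equation}

\paragraph{Counting the classes}
There are finitely many templates $D_0$ on the vertex sets
$T\sqcup\{1,\dots,m\}$ with $0\le m\le2k(n-1)$. Attach to $G$ the list,
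indexed by these templates, of the $\equiv$-classes of the graphs
$D_0[G]$ with sources $S\sqcup\{1,\dots,m\}$. Since $\equiv$ is locally
finite, only finitely many lists occur.

Suppose that $G$ and $G'$ have the same list, and let $D$ be any
template. In Case~1, neither $D[G]$ nor $D[G']$ is in $L$. In Case~2,
we have $D_0[G]\equiv D_0[G']$. Gluing with $K$ is an $\HR$-context, so
$D[G]\equiv D[G']$ by \eqref{eq cut}, and the two graphs are both in $L$
or both outside it. Hence $G\approx_L G'$, and the theorem is proved.
\qed

\begin{remark}
The theorem applies in particular when the underlying undirected graphs
of $L$ exclude some $K_{n,n}$, for instance when they are planar or have
bounded tree-width. Its hypothesis cannot be dropped: the cliques of
prime order form an $\HR$-recognizable set that is not $\VR$-recognizable
\cite[Section~6.3]{CW}.
\end{remark}

\section{Conclusion}

Both theorems reduce to one finiteness property, that of the template
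index. A $\VR$-context is a template. An $\calS$-context is a template
applied to one of finitely many coloured graphs derived from its
argument, once the type of the sources is known. When $\Knn$ is excluded,
a template that can produce a graph of $L$ is one of finitely many small
templates followed by a gluing.

We have not revisited the results of \cite{CW} on multiple edges, on
modular decomposition, or on the remaining variants of the signatures.
Blumensath and Courcelle \cite{BC} showed that some operations defined
with quantifiers can also be added without changing the recognizable
sets. It would be interesting to know whether templates shorten their
proofs as well.

\begin{thebibliography}{99}

\bibitem{AF} K.~Abrahamson, M.~Fellows. Finite automata, bounded
treewidth and well-quasiordering. In \emph{Graph Structure Theory},
Contemporary Mathematics 147, AMS, 1993, 539--564.

\bibitem{BC} A.~Blumensath, B.~Courcelle. Recognizability, hypergraph
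operations, and logical types. \emph{Information and Computation} 204
(2006), 853--919.

\bibitem{Boj} M.~Boja\'nczyk. Two monads for graphs. arXiv:1804.09408,
2018.

\bibitem{BP} M.~Boja\'nczyk, Mi.~Pilipczuk. Definability equals
recognizability for graphs of bounded treewidth. In \emph{LICS 2016}.
arXiv:1605.03045.

\bibitem{Cou90} B.~Courcelle. The monadic second-order logic of graphs I:
Recognizable sets of finite graphs. \emph{Information and Computation} 85
(1990), 12--75.

\bibitem{CE} B.~Courcelle, J.~Engelfriet. \emph{Graph Structure and
Monadic Second-Order Logic: A Language-Theoretic Approach}. Cambridge
University Press, 2012.

\bibitem{CW} B.~Courcelle, P.~Weil. The recognizability of sets of graphs
is a robust property. \emph{Theoretical Computer Science} 342 (2005),
173--228. Numbering as in arXiv:cs/0609109.

\bibitem{FV} S.~Feferman, R.~Vaught. The first order properties of
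products of algebraic systems. \emph{Fundamenta Mathematicae} 47 (1959),
57--103.

\bibitem{FM} Y.~Filmus, J.~A.~Makowsky. Courcelle's theorem without
logic. arXiv:2505.02771, 2025.

\bibitem{GW} F.~Gurski, E.~Wanke. The tree-width of clique-width bounded
graphs without $K_{n,n}$. In \emph{WG 2000}, Lecture Notes in Computer
Science 1928, Springer, 2000, 196--205.

\bibitem{MW} J.~Mezei, J.~B.~Wright. Algebraic automata and context-free
sets. \emph{Information and Control} 11 (1967), 3--29.

\bibitem{Sie} S.~Siebertz. Definable decompositions for graphs of bounded
cliquewidth. arXiv:2611.36387, 2026.

\end{thebibliography}

\end{document}
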